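\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{oprob}[theorem]{Open Problem}

\newcommand{\SPL}{\textsf{SPL}}
\newcommand{\GapL}{\textsf{GapL}}
\newcommand{\NC}{\textsf{NC}}
\newcommand{\UL}{\textsf{UL}}

\title{Isolating a Perfect Matching in Bipartite Planar Graphs\\
by an Euler Tour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Datta, Kulkarni and Roy showed that a perfect matching in a bipartite planar
graph can be isolated in Logspace, and deduced that both the decision and the
construction problem are in \SPL. We give a simpler proof. The weights are the
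numbers $1,2,\dots,m$, handed to the edges in the order of an Euler tour of the
directed dual graph. The tour enters and leaves any cycle alternately, so the
two perfect matchings of that cycle interlace and cannot have equal weight.
The argument uses no grid, no coordinates, no signed weights and no
decomposition of a cycle into faces.
\end{abstract}

\section{Introduction}

A parallel algorithm for matching has to make its processors agree on one
solution among exponentially many. The usual device is a set of small edge
weights under which a single perfect matching is lightest. Datta, Kulkarni and
Roy \cite{dkr08} found such weights deterministically for bipartite planar
graphs. We show here that it is enough to number the edges in a suitable order.

\subsection{Matching Problems}

\begin{definition}
A \emph{perfect matching} is a set of edges that meets each vertex exactly
once. Its \emph{weight} is the sum of the weights of its edges. Edge weights
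are \emph{isolating} if at most one perfect matching has minimum weight.
\end{definition}

\noindent Three tasks will concern us.\\
\emph{Decision:} Tell whether the input graph has a perfect matching.\\
\emph{Search:} Output one if it does.\\
\emph{Uniqueness:} Tell whether it has precisely one.

\subsection{Isolation and \SPL}

Mulmuley, Vazirani and Vazirani \cite{mvv87} proved that small random weights
are likely to be isolating in any graph, and that the isolated matching can be
read from determinants. Allender, Reinhardt and Zhou \cite{arz99} used this to
place matching in the non-uniform version of the following class.

\begin{definition}
A function is in \GapL\ if it is the number of accepting paths minus the number
of rejecting paths of a nondeterministic Logspace machine that runs in
polynomial time. A language is in \SPL\ if its characteristic function is in
\GapL.
\end{definition}

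Every \GapL\ function is the determinant of a Logspace computable integer
matrix (see \cite{ao96,mv97}). So a problem in \SPL\ reduces to evaluating one
determinant whose value is guaranteed to be $0$ or $1$.

\subsection{Earlier Proofs for Planar Graphs}

We know of three ways to obtain the isolation theorem of \cite{dkr08}. Each
makes the alternating sum of the weights on a cycle, called its
\emph{circulation}, equal to some measure of the region that the cycle
encloses. The original proof moves the graph into a grid, or makes it Eulerian
by adding edges, and then gives signs to the edges and the faces. Tewari and
Vinodchandran \cite{tv12} compute a piecewise straight-line drawing and obtain
the enclosed area from Green's theorem. The simplest of the three is due to
Korwar \cite{kor09}; see \cite{aggt14} for an account in Logspace. It uses a
spanning tree of the dual to solve for signed weights that give every inner
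face circulation $1$. It then shows that the circulation of a cycle is the sum
of the circulations of the faces inside.

Other work goes further by heavier means. Datta, Gopalan, Kulkarni and Tewari
\cite{dgkt12} improve the bound to \UL\ by combining planar isolation with the
flows of Miller and Naor \cite{mn95} and with double counting. Chatterjee,
Ghosh, Gurjar, Raj and Thierauf \cite{cggrt26} have recently put matching for
all bipartite graphs in \NC. Their criterion, simplified in \cite{ks26}, is a
rank test and does not come with the $0/1$ guarantee that \SPL\ asks for.

Our proof does not measure the enclosed region. We follow one closed curve that
crosses every edge once, always with the black endpoint on the same side, and
we give weight $i$ to the $i$th edge crossed. Thus there are no face equations
to solve and no summation formula to prove. All that remains of the planar
argument is that a curve cannot enter a region twice without leaving it in
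between (Lemma~\ref{lem:interlace}).

The closest earlier idea is in the work of Datta, Kulkarni, Tewari and
Vinodchandran \cite{dktv10} on bounded genus. They use the alternation of
crossings for separating cycles that meet the boundary of a fundamental
polygon, and rely on the weights of \cite{dkr08} for the cycles within the
polygon. What is new here, as far as we know, is that an Euler tour of the dual
handles every cycle by alternation alone. The other steps are known, and we
prove them for completeness. The tour is built by Hierholzer's splicing of
closed trails, in the form used for parallel algorithms \cite{av84,ais84}. The
exchange argument of Lemma~\ref{lem:isolate} is from \cite{dkr08}, and the
product in Lemma~\ref{lem:extract} is from \cite{arz99}.

\section{Preliminaries}

Throughout, $G$ is a simple bipartite graph with $m$ edges, and its two colour
classes are called black and white.

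\subsection{Definitions and Standard Tools}

\begin{definition}
Taking every second edge splits a cycle of $G$ into two matchings, which we
call its \emph{halves}. A numbering of the edges of $G$ by $1,\dots,m$ is
\emph{interlacing} if the edges of every cycle, when listed by increasing
number, come alternately from its two halves.
\end{definition}

We quote three general results. The earlier proofs rest on them as well, and
none of them concerns matchings or isolation.

\begin{fact}[\cite{rei08,am04}]\label{fact:log}
The following can be done in Logspace for an undirected graph: testing whether
two vertices are connected; finding a proper $2$-colouring, or reporting that
none exists; and finding the counterclockwise order of the edges at each vertex
in some plane drawing, or reporting that the graph is not planar.
\end{fact}

\begin{fact}[\cite{ao96}]\label{fact:closure}
\GapL\ contains the constants and is closed under Logspace transformations of
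the input, under subtraction, and under uniformly indexed sums and products of
polynomially many terms.
\end{fact}

\begin{fact}[\cite{mv97}; see also \cite{arz99}]\label{fact:det}
Let $A$ be a square matrix whose entries are $0$ or powers of a variable $x$,
with exponents given in unary. The coefficient of $x^k$ in $\det A$ is a \GapL\
function of $(A,k)$.
\end{fact}

\subsection{The Directed Dual}

Let $G$ be connected and drawn in the plane, with $m\ge 1$. Look along each
edge from its black end to its white end; this gives the edge a left and a
right side.

\begin{definition}
The \emph{directed dual} $D$ has the faces of $G$ as its vertices. For each
edge $e$ of $G$ it has an arc, also called $e$, from the face on the right of
$e$ to the face on the left of $e$. Loops and parallel arcs are allowed.
\end{definition}

Like every plane dual, $D$ is connected as an undirected graph. Let $\beta(e)$
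be the edge that follows $e$ counterclockwise around its black end. Then
$\beta$ is a permutation of the edges. The corner from $e$ to $\beta(e)$ lies
on the left of $e$ and on the right of $\beta(e)$, so
\begin{equation}\label{eq:beta}
\text{the arc $\beta(e)$ starts where the arc $e$ ends.}
\end{equation}
Hence each face has as many outgoing as incoming arcs. It follows that $D$ has
an \emph{Euler tour}, that is, a closed directed walk using each arc exactly
once.

\section{An \SPL\ Algorithm for Bipartite Planar Perfect Matching}

We first show that an Euler tour gives an interlacing numbering, and then that
a tour can be found in Logspace. Isolation and extraction follow.

\subsection{Interlacing Along an Euler Tour}

\begin{lemma}\label{lem:interlace}
Number the edges of $G$ by $1,\dots,m$ in the order of an Euler tour of $D$.
This numbering is interlacing.
\end{lemma}

\begin{proof}
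Let $C$ be a cycle of $G$. Each face lies inside or outside $C$, and an edge
that is not on $C$ has its two faces on the same side. Walk around $C$ with the
inside on the left. The edges of one half are passed from black to white, so
their arcs lead from outside to inside. The edges of the other half are passed
from white to black, so their arcs lead from inside to outside. The tour uses
each of these arcs once, and its entries and exits alternate.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.6,
  bl/.style={circle,draw,fill=black,inner sep=2pt},
  wh/.style={circle,draw,fill=white,inner sep=2pt}]
\node[bl] (a) at (0,1) {}; \node[wh] (b) at (1,1) {}; \node[bl] (c) at (2,1) {};
\node[wh] (d) at (0,0) {}; \node[bl] (e) at (1,0) {}; \node[wh] (f) at (2,0) {};
\draw (a)--node[left]{1}(d);  \draw (a)--node[above]{2}(b);
\draw (c)--node[above]{3}(b); \draw (e)--node[right]{4}(b);
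\draw (e)--node[below]{5}(d); \draw (e)--node[below]{6}(f);
\draw (c)--node[right]{7}(f);
\node at (0.5,0.5) {$L$}; \node at (1.6,0.5) {$R$}; \node at (-0.8,0.5) {$O$};
\end{tikzpicture}
\caption{The numbering given by a tour through the faces $O,L,O,R,L,O,R,O$.
The halves of the three cycles are $\{1,4\},\{2,5\}$; $\{3,6\},\{4,7\}$; and
$\{1,3,6\},\{2,5,7\}$.}
\end{figure}

\subsection{Finding the Tour in Logspace}

By \eqref{eq:beta}, the cycles of $\beta$ are closed trails that partition the
arcs of $D$. We only have to splice them together.

\begin{lemma}\label{lem:tour}
Given a connected bipartite planar graph, one can compute in Logspace the
directed dual $D$ of a plane drawing, together with an Euler tour of $D$.
\end{lemma}

\begin{proof}
Fact~\ref{fact:log} gives the colours and the cyclic orders, and hence $\beta$.
Tracing the boundaries of the faces gives $D$.

List as $p_1,\dots,p_r$ all pairs of distinct arcs that end at the same face.
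Let $H_j$ be the undirected graph whose vertices are the arcs of $D$ and whose
edges are $p_1,\dots,p_j$ and all pairs $\{e,\beta(e)\}$. Let $\tau_j$ swap the
two arcs of $p_j$ if they lie in different components of $H_{j-1}$, and let it
be the identity otherwise. Composing a permutation with a swap of elements from
two different cycles merges those cycles. So, by induction, the cycles of
$\beta\circ\tau_1\circ\dots\circ\tau_j$ are the components of $H_j$.

The arcs entering a given face are pairwise adjacent in $H_r$, and each arc
leaving that face is the image under $\beta$ of one of them. Since $D$ is
connected, so is $H_r$. Therefore $\pi=\beta\circ\tau_1\circ\dots\circ\tau_r$
is a single cycle. No $\tau_j$ changes the face at which an arc ends, so
$\pi(e)$ starts where $e$ ends. Thus $e,\pi(e),\dots,\pi^{m-1}(e)$ is an Euler
tour, for any arc $e$. To evaluate $\pi$ we store only $j$ and the current arc,
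and we find each $\tau_j$ by one connectivity test.
\end{proof}

\subsection{From Interlacing to Isolation}

\begin{lemma}\label{lem:isolate}
Weights under which the two halves of every cycle have different weight are
isolating. In particular, an interlacing numbering is isolating.
\end{lemma}

\begin{proof}
Suppose that $M\ne M'$ are perfect matchings of minimum weight. Their symmetric
difference contains a cycle with one half in $M$ and the other in $M'$. In the
matching that contains the heavier half, replace that half by the lighter one.
The result is a perfect matching below the minimum weight, which is absurd.

Under an interlacing numbering the halves of a cycle carry numbers $a_i$ and
$b_i$ with $a_1<b_1<\dots<a_k<b_k$, and so $\sum a_i<\sum b_i$.
\end{proof}

\subsection{Reading Off the Isolated Matching}

\begin{lemma}\label{lem:extract}
There are \GapL\ functions $f$ and $g$ with the following property. Let $w$ be
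isolating weights on a bipartite graph $G$, given as nonnegative integers in
unary. Then $f(G,w)=1$ if $G$ has a perfect matching, and $g(G,w,e)=1$ if
moreover the lightest one contains the edge $e$. In the remaining cases these
values are $0$.
\end{lemma}

\begin{proof}
If the colour classes differ in size, let both functions be $0$. Otherwise let
$A$ have a row for each black vertex and a column for each white vertex. Put
$A_{uv}=x^{w(uv)}$ if $uv$ is an edge and $A_{uv}=0$ if not. Then
\[
\det A=\sum_{M}\pm x^{w(M)},
\]
where $M$ ranges over the perfect matchings. Let $c_k$ be the coefficient of
$x^k$. Let $c_{k,e}$ be the same coefficient after all other entries in the row
of $e$ are set to $0$; only matchings that contain $e$ contribute to it. With
$K$ the total weight of all edges, define
\[
P_k=\prod_{0\le j<k}\bigl(1-c_j^2\bigr),\qquad
f=1-P_{K+1},\qquad
g=\sum_{k=0}^{K}P_k\,c_{k,e}^2 .
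\]
These are \GapL\ functions by Facts~\ref{fact:closure} and~\ref{fact:det}.

If there is no perfect matching, all the coefficients vanish and $f=g=0$.
Otherwise let $M^*$ be the lightest perfect matching and let $t\le K$ be its
weight. Then $c_k=c_{k,e}=0$ for $k<t$, and $c_t=\pm1$ because $M^*$ is unique.
So $P_k=1$ for $k\le t$ and $P_k=0$ for $k>t$. It follows that $f=1$ and
$g=c_{t,e}^2$, which is $1$ if $e\in M^*$ and $0$ if not.
\end{proof}

\begin{theorem}[Datta, Kulkarni and Roy]\label{thm:main}
Given a bipartite planar graph $G$, one can compute isolating weights from
$\{1,\dots,m\}$ in Logspace. Decision and Search for such graphs are in \SPL:
one can decide in \SPL\ whether $G$ has a perfect matching, and whether a given
edge belongs to the isolated one.
\end{theorem}

\begin{proof}
Using Fact~\ref{fact:log}, reject inputs that are not bipartite and planar, and
find the components. Number the edges one component after another, following in
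each the tour of Lemma~\ref{lem:tour}. A cycle lies within one component, so
the numbering is interlacing by Lemma~\ref{lem:interlace} and isolating by
Lemma~\ref{lem:isolate}. Now apply Lemma~\ref{lem:extract}.
\end{proof}

Two consequences drawn in \cite{dkr08} follow from the same numbering $w$.

\begin{corollary}
Uniqueness for bipartite planar graphs is in \SPL.
\end{corollary}

\begin{proof}
The reversed numbering $w'=m+1-w$ is also interlacing, and it isolates the
perfect matching that is heaviest under $w$. If the lightest and the heaviest
coincide, then every perfect matching has minimum weight, so there is only one.
The converse is clear. The characteristic function is therefore
\[
f(G,w)\prod_e\Bigl(1-\bigl(g(G,w,e)-g(G,w',e)\bigr)^2\Bigr).\qedhere
\]
\end{proof}

\begin{corollary}
In a bipartite planar graph with polynomially bounded integer edge costs, a
perfect matching of minimum cost can be found in \SPL.
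\end{corollary}

\begin{proof}
Add a constant to all costs to make them nonnegative, and give $e$ the weight
$(m^2+1)\,\mathrm{cost}(e)+w(e)$. Every set of edges has $w$-weight between $0$
and $m^2$. Hence the halves of each cycle still differ in weight, and a
lightest perfect matching has minimum cost. Lemmas~\ref{lem:isolate}
and~\ref{lem:extract} apply.
\end{proof}

\section{Discussion}

Interlacing is a stronger property than isolation. We note one thing that it
adds and one limit to its use.

\subsection{Which Matching Is Isolated}

The isolated matching can be described without adding any weights.

\begin{lemma}
Under an interlacing numbering, the lightest perfect matching $M^*$ is the
lexicographically first one.
\end{lemma}

\begin{proof}
Let $M$ be another perfect matching. On each cycle of the symmetric difference,
$M^*$ has the lighter half, and by interlacing this half contains the first
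edge of the cycle. So the first edge on which $M^*$ and $M$ differ belongs to
$M^*$.
\end{proof}

\subsection{Beyond Bipartite Planar Graphs}

The dual of a non-bipartite plane graph has a vertex of odd degree, so there is
no tour to follow. Search for those graphs is in \NC\ by other methods
\cite{av17}. Without planarity, an interlacing numbering need not exist at all.

\begin{lemma}
$K_{3,3}$ has no interlacing numbering.
\end{lemma}

\begin{proof}
Suppose it has one, and let $X$ be a perfect matching. The other six edges
split into perfect matchings $Y$ and $Z$, and both $X\cup Y$ and $X\cup Z$ are
$6$-cycles. Between consecutive numbers of $X$ there is then exactly one number
of $Y$ and one of $Z$, so $X=\{i,i+3,i+6\}$. There are only three such sets,
but there are six perfect matchings.
\end{proof}

\begin{oprob}
Is every bipartite graph that has an interlacing numbering planar?
\end{oprob}

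\end{document}
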